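\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}

\title{Hidden Slowdowns: \\ Tight Makespan Bounds for Scheduling Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shop-scheduling algorithms are usually measured against two lower bounds on the makespan: the largest machine load $C$ (the \emph{congestion}) and the length $D$ of the longest precedence chain (the \emph{dilation}). When the precedence constraints on $n$ operations form a forest, the worst-case ratio between the optimal makespan and $C+D$ has been known since 2005 to lie between roughly $\log n$ and roughly $\log^3 n$.

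We determine this ratio up to a constant factor. It is $\Theta((\log n/\log\log n)^2)$ in general, and $\Theta(\log n/\log\log n)$ if preemption is allowed or all lengths are equal. The upper bounds are algorithmic, and they improve the approximation ratio of Kumar, Marathe, Parthasarathy, and Srinivasan for forests on unrelated machines by a factor of $\log n$. The main tool is a method for resolving contention. Each machine is assigned a random slowdown, which is continually redrawn conditioned on the current positions of the jobs.
\end{abstract}

\section{Introduction}

The job shop is one of the oldest models in scheduling theory. Each job is a chain of operations, and each operation must run for a given length of time on a given machine. A machine runs one operation at a time, and the goal is to minimize the \emph{makespan}, which is the time at which the last operation ends.

Every schedule is at least as long as the \emph{congestion} $C$, the largest total length assigned to one machine. It is also at least as long as the \emph{dilation} $D$, the largest total length along a chain. For job shops, these two bounds come close to the truth. Leighton, Maggs, and Rao~\cite{LMR} proved that makespan $O(C+D)$ is possible when lengths are equal and no job revisits a machine. For arbitrary job shops with $n$ operations, Shmoys, Stein, and Wein~\cite{SSW} lost only a factor of $O(\log^2 n)$. Goldberg, Paterson, Srinivasan, and Sweedyk~\cite{GPSS} improved this factor to $O(\lambda^2)$, where throughout the paper
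\[
    \lambda=\frac{\log n}{\log\log n}.
\]

Many tasks, however, do not consist of chains. Parts are assembled into products, query plans join intermediate results, and messages are copied to several recipients. In all of these examples the precedence graph is a \emph{forest}: it has no cycles even when the directions of its arcs are ignored. Some restriction of this kind is necessary, because for general precedence graphs the optimum can exceed $C+D$ by a factor polynomial in $n$.

Forests were studied by Kumar, Marathe, Parthasarathy, and Srinivasan~\cite{KMPS}. To state their bounds, let $\rho$ be the ratio between the longest and shortest operation lengths, and let
\[
    \kappa=1+\frac{\log\min\{\rho,n\}}{\log\log n}=O(\lambda).
\]
They find schedules within a factor $O(\kappa\lambda\log n)$ of $C+D$, which is $O(\log^3 n/(\log\log n)^2)$ in the worst case. For in-trees and out-trees, their factor is $O(\kappa\log n)$. They also give trees on which a factor of $\Omega(\lambda)$ is unavoidable.

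This leaves a wide gap. How far from $C+D$ can the optimal schedule of a forest really be?

\paragraph{This Paper: Tight Bounds for Forests.}
We show that, for every $n$ and $\rho$, the worst-case ratio is
\[
    \Theta(\kappa\lambda).
\]
In particular, it is $\Theta(\lambda^2)$ for arbitrary lengths and $\Theta(\lambda)$ for equal lengths. With preemption it is $\Theta(\lambda)$ regardless of the lengths. So the guarantee that Goldberg et al.\ proved for chains holds for all forests, and for forests it cannot be improved.

The argument has five parts. Parts~1 and~2 concern preemptive job shops, Parts~3 and~4 apply them to forests, and Part~5 gives the lower bound.

\paragraph{Part 1: Hidden Slowdowns (Chains, Most Jobs).}
Consider a job shop with unit lengths, in which job $J$ has $\ell_{J,M}$ operations on machine $M$. A \defn{slowdown vector} $\omega$ assigns a positive integer $\omega_M$ to each machine. In a \defn{random} slowdown vector, the entries are independent and $\Pr[\omega_M=a]=2^{-a}$. If each operation on $M$ took time $\omega_M$, then $J$ would take time
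\[
    \|J\|_\omega=\sum_M \ell_{J,M}\,\omega_M.
\]
Given a target $T$, we call $J$ \defn{slow} for $\omega$ if $\|J\|_\omega\ge T$.

Imagine starting the jobs at random times and running them at these speeds, with no regard for collisions. Jobs linger on machines with large slowdowns. Thus, for an observer who sees the jobs but not $\omega$, a crowd of $k$ jobs on $M$ is evidence that $\omega_M$ is about $k$. Our algorithm acts on this evidence by repeatedly redrawing $\omega_M$ conditioned on where the jobs are. Each job in the crowd then advances at rate about $1/k$, which the machine can sustain. At the same time, redrawing never changes the distribution of $\omega$, so it is easy to say which jobs finish on time.

\begin{restatable}[Hidden Slowdowns]{theorem}{thmHidden}
\label{thm:hidden}
Consider a unit job shop with congestion at most an integer $T$, and let $N$ be a sufficiently large upper bound on both $T$ and the number of operations. There is a randomized algorithm, running in time polynomial in $N$, that outputs two slowdown vectors $\omega$ and $\omega'$. Each is within total variation distance $1/N$ of a random slowdown vector. With probability at least $1-2/N$, the algorithm also outputs an integral schedule of length at most $24T$ for all the jobs that are slow for neither vector.
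\end{restatable}

The two vectors may depend on each other in an arbitrary way.

\paragraph{Part 2: Finishing the Slow Jobs (Chains, All Jobs).}
When $D$ is small compared with $T$, slow jobs are rare. We show that they split into small groups that seldom compete with one another. Scheduling the groups separately and overlaying the results gives the following bound.

\begin{restatable}[Preemptive Job Shops]{theorem}{thmChains}
\label{thm:chains}
Every job shop with at most $n$ operations has a preemptive schedule of makespan $O(C+D\sqrt{\log n})$, which can be found in expected polynomial time.
\end{restatable}

Random delays alone give $O(C+D\log n)$. For a tight result on forests, we need to keep the coefficient of $C$ constant while lowering that of $D$ to $\log^{1-\Omega(1)}n$.

\paragraph{Part 3: Pipelining (Forests, Preemptive).}
Kumar et al.\ divide a forest into $O(\log n)$ layers of chains. For general forests they schedule one layer at a time, and so they pay the overhead of a job-shop algorithm once per layer. We use wider pieces, which reduces the number of layers. We also cut the pieces into short phases and run the layers as a pipeline. Each round of the pipeline is a job shop with small dilation, which is the case in which Theorem~\ref{thm:chains} has constant overhead.

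\begin{restatable}[Preemptive Forests]{theorem}{thmPreemptive}
\label{thm:preemptive}
For every integer $b$ with $2\le b\le n$, every forest instance with $n$ operations has a preemptive schedule of makespan
\[
    O\big(C\log_b n+bD\sqrt{\log n}\big),
\]
which can be found in expected polynomial time. In particular, makespan $O(\lambda(C+D))$ is achievable.
\end{restatable}

\paragraph{Part 4: Removing Preemption (Forests, Non-Preemptive).}
The dilation term of Theorem~\ref{thm:preemptive} has room to spare. We use this room to pad each operation, so that lengths within a factor $\log^{1/5}n$ of each other can be treated alike. Removing preemption then costs a factor of only $O(\kappa)$. This yields the main theorem.

\begin{restatable}[Non-Preemptive Forests]{theorem}{thmMain}
\label{thm:main}
Every forest instance has a non-preemptive schedule of makespan $O(\kappa\lambda(C+D))$, which can be found in expected polynomial time.
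\end{restatable}

On \emph{unrelated machines}, the scheduler also chooses the machine of each operation, and the length depends on this choice. Here $\rho$ denotes the ratio between the largest finite length and the smallest length.

\begin{restatable}[Unrelated Machines]{corollary}{corUnrelated}
\label{cor:unrelated}
There is a randomized $O(\kappa\lambda)$-approximation algorithm for minimizing makespan on unrelated machines under forest precedence constraints. Its ratio is always $O((\log n/\log\log n)^2)$.
\end{restatable}

\paragraph{Part 5: A Matching Lower Bound.}
Two obstacles to short schedules were known, each costing a roughly logarithmic factor. Long operations can block jobs made of short ones~\cite{FS,MS}, and queueing delays can accumulate down a tree~\cite{KMPS}. We show that a single tree can incur the product of the two costs.

\begin{restatable}[Lower Bound]{theorem}{thmLower}
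\label{thm:lower}
For every sufficiently large $n$ and every $\rho\ge1$, there is an out-tree instance with at most $n$ operations and length ratio at most $\rho$ on which every non-preemptive schedule has makespan $\Omega(\kappa\lambda(C+D))$. For $\rho=1$, the bound $\Omega(\lambda(C+D))$ also holds for preemptive schedules.
\end{restatable}

Theorem~\ref{thm:lower} limits every analysis that compares a schedule with $C+D$. It is not a hardness result, and it does not rule out better approximation ratios based on stronger relaxations.

\paragraph{Paper Outline.}
After a discussion of related work, Section~\ref{sec:prelim} fixes notation and collects three standard tools. Sections~\ref{sec:hidden}--\ref{sec:lower} then carry out the five parts in order.

\subsection{Additional Related Work}

Feige and Scheideler~\cite{FS} showed that non-preemptive job shops can exceed $C+D$ by a nearly logarithmic factor, even when no job revisits a machine. Mastrolilli and Svensson~\cite{MS} developed their construction into a nearly logarithmic hardness of approximation, assuming that NP has no randomized quasi-polynomial-time algorithms. A recent preprint~\cite{Flow} gives asymptotically tight approximability bounds for flow shops. For preemptive job shops on $m$ machines, Bansal, Kimbrel, and Sviridenko~\cite{BKS} obtained an $O(\log m/\log\log m)$-approximation.

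Better job-shop algorithms would not by themselves give our bounds. Applied to $\Theta(\log n)$ layers one at a time, even a constant-factor preemptive algorithm and an $O(\log n)$-factor non-preemptive algorithm would yield only $O(\log n)$ and $O(\log^2 n)$.

For total completion time on unrelated machines, Thang~\cite{Thang} gave an $O(\log^2 n/(\log\log n)^3)$-approximation when the precedence graph is a forest of arborescences. That guarantee comes from a Lagrangian relaxation, and we do not claim to improve it. Haeupler, Hershkowitz, and Wajc~\cite{HHW} studied multicast scheduling, the special case of unit-length out-trees in which each tree uses each machine at most once.

The idea behind Part~1 comes from processor sharing. In a network of processor-sharing queues, a machine holding $k$ jobs contributes a factor $k!$ to the stationary distribution~\cite{Kelly}. McKenna and Mitra~\cite{MM} used the identity $k!=\int_0^\infty\omega^ke^{-\omega}\,d\omega$ to evaluate such distributions, and our slowdowns are a discrete version of their integration variable. Replacing hidden speeds by their conditional law given the visible state is in the spirit of Markovian projection~\cite{Gyongy}. Our proof is self-contained and uses none of these results.

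\section{Preliminaries}
\label{sec:prelim}

\paragraph{Conventions.}
We write $\log$ for the binary logarithm and $x^+$ for $\max\{x,0\}$. We assume that $n$ exceeds a sufficiently large constant. (Otherwise, running the operations one at a time gives makespan $O(D)$.) Schedules can be checked efficiently, so an algorithm that succeeds with constant probability can be repeated until it succeeds.

\paragraph{Instances and Schedules.}
An \defn{instance} is a directed acyclic graph on $n$ \defn{operations}. Each operation $v$ has a machine and a positive rational length $p_v$. An arc $u\to v$ means that $v$ cannot start until $u$ has ended. The \defn{congestion} $C$ is the largest total length on a machine, and the \defn{dilation} $D$ is the largest total length on a directed path. In a \defn{forest instance}, the underlying undirected graph is a forest. In a \defn{job shop}, the graph is a disjoint union of directed paths, called \defn{jobs}. A job may visit a machine any number of times.

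A \defn{preemptive} schedule may interrupt an operation and later resume it on the same machine. A \defn{unit} job shop has all lengths equal to $1$. An \defn{integral} schedule for it runs each operation during a single \defn{step} $[i,i+1)$, where $i$ is an integer. We may always increase lengths, since a schedule for the longer operations gives one for the original operations.

\paragraph{Two Assignment Lemmas.}
We use the following classical results.

\begin{lemma}[Horn~\cite{Horn}]
\label{lem:horn}
Suppose that each unit operation on a machine has a window with integer endpoints, and that every interval $I$ with integer endpoints contains at most $|I|$ of the windows. Then the earliest-deadline-first rule assigns the operations to distinct steps inside their windows.
\end{lemma}

\begin{lemma}[Lenstra, Shmoys, and Tardos~\cite{LST}]
\label{lem:lst}
Suppose that items $v$ of sizes $p_v\le u$ are fractionally assigned to bins $I$, with $x_{v,I}\ge0$ and $\sum_Ix_{v,I}=1$. In polynomial time, one can assign each $v$ to one bin $I$ with $x_{v,I}>0$, so that each bin $I$ receives total size at most $u+\sum_vp_vx_{v,I}$.
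\end{lemma}

\paragraph{Sums of Slowdowns.}
We also need a Chernoff bound for geometric random variables.

\begin{lemma}
\label{lem:tail}
Let $\omega$ be a random slowdown vector, let $c_M\in[0,w]$ for every $M$, and let $c=\sum_Mc_M$. For every $x$ and every integer $k\ge0$,
\begin{align}
    \Pr\Big[\sum_Mc_M\omega_M\ge x\Big]&\le\exp\Big(\frac{4c-x}{2w}\Big),\label{eq:tail}\\
    \Pr\Big[\sum_Mc_M(\omega_M-k)^+\ge x\Big]&\le\exp\Big(\frac{2^{3-k}c-x}{2w}\Big).\label{eq:excess}
\end{align}
\end{lemma}
\begin{proof}
The function $m(\theta)=\E[e^{\theta\omega_M}]=e^\theta/(2-e^\theta)$ has $m(0)=1$ and $m(1/2)<5$. Both $m$ and $\ln m$ are convex, so $m(\theta)\le e^{4\theta}$ and $m(\theta)\le1+8\theta$ for $\theta\in[0,1/2]$. Since the geometric distribution is memoryless,
\[
    \E\big[e^{\theta(\omega_M-k)^+}\big]=1+2^{-k}(m(\theta)-1)\le\exp(2^{3-k}\theta).
\]
Take $\theta=c_M/(2w)$ for each $M$, multiply the bounds, and apply Markov's inequality.
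\end{proof}

\section{Hidden Slowdowns (Chains, Most Jobs)}
\label{sec:hidden}

This section proves Theorem~\ref{thm:hidden}. We work on a finer time scale, whose units we call \defn{ticks}. Set
\[
    g=8\lceil\log N\rceil\qquad\text{and}\qquad W=gT.
\]
Replace each operation by $g$ consecutive \defn{atoms} on the same machine. Each machine then has at most $W$ atoms.

\subsection{Plans and Redraws}

\paragraph{Plans.}
Given a slowdown vector $\omega$ and an integer start time $s_J$, lay out the atoms of $J$ back to back from tick $s_J$, giving each atom on $M$ exactly $\omega_M$ ticks. The job occupies ticks $s_J,\ldots,e_J-1$, where $e_J=s_J+g\|J\|_\omega$. Different jobs are allowed to overlap on a machine.

\begin{definition}
A \defn{plan} is a pair $(\omega,s)$ such that every job $J$ satisfies
\begin{equation}
\label{eq:valid}
    s_J\le W\qquad\text{and}\qquad e_J\ge0.
\end{equation}
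\end{definition}

The important feature of~\eqref{eq:valid} is that it continues to hold when the interval $[s_J,e_J]$ grows in either direction.

To sample a plan, draw a random slowdown vector, and then draw each $s_J$ independently and uniformly from the values that satisfy~\eqref{eq:valid}. The resulting distribution is
\begin{equation}
\label{eq:pi}
    \pi(\omega,s)=\prod_M2^{-\omega_M}\prod_J\frac1{W+1+g\|J\|_\omega}.
\end{equation}

The \defn{position} of $J$ at tick $t$ is \emph{unstarted} if $t<s_J$, is \emph{finished} if $t\ge e_J$, and is otherwise the atom that occupies tick $t$. In the last case, the \defn{countdown} of $J$ is the number of ticks left in that atom, including $t$ itself.

\paragraph{Redraws.}
Fix a machine $M$ and a tick $t$. Two plans are \defn{$(M,t)$-equivalent} if they agree on all of the following:
\begin{itemize}
    \item the slowdown of every machine other than $M$;
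    \item the position of every job at tick $t$;
    \item $s_J$ for each unstarted job, and $e_J$ for each finished job;
    \item the countdown of each job whose current atom is on a machine other than $M$.
\end{itemize}
Within an equivalence class, a plan is determined by $\omega_M$ and the countdowns of the jobs currently on $M$. To \defn{redraw} $M$ at tick $t$, replace the current plan by a sample from $\pi$ conditioned on its class. If the plan has distribution $\pi$ before a redraw, then it also has distribution $\pi$ afterward.

\paragraph{The Process.}
Sample an initial plan from $\pi$. Then, for each tick $t=-W,\ldots,2W-1$, do the following:
\begin{enumerate}
    \item Redraw every machine at tick $t$, one after another.
    \item \defn{Record} the current atom of every job whose countdown is now $1$.
\end{enumerate}
Let $\omega$ and $\omega'$ be the slowdown vectors of the initial and final plans. Both are random slowdown vectors.

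\subsection{Analysis}

We first check that the recorded atoms form complete executions of the jobs that are not slow.

\begin{lemma}
\label{lem:order}
If $J$ is slow for neither $\omega$ nor $\omega'$, then each atom of $J$ is recorded exactly once. The atoms are recorded in order and at distinct ticks.
\end{lemma}
\begin{proof}
Let $x(t)$ be the position of $J$ at tick $t$ in the plan held when that tick begins. The redraws at tick $t$ preserve this position. So $x(t)$ and $x(t+1)$ are positions at consecutive ticks of one plan, namely the plan held when tick $t$ ends. It follows that $x$ advances by at most one position per tick, and that it leaves an atom exactly when that atom is recorded.

In the initial plan, $s_J\ge-g\|J\|_\omega>-W$, so $x(-W)$ is unstarted. In the final plan, $e_J\le W+g\|J\|_{\omega'}<2W$, so $x(2W)$ is finished.
\end{proof}

The next lemma is the heart of the argument. It shows that a machine records few atoms per tick, however many jobs are on it.

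\begin{lemma}
\label{lem:key}
Let $R_{M,t}$ be the number of atoms of $M$ recorded at tick $t$. Conditioned on everything that precedes the redraw of $M$ at tick $t$,
\[
    \E\big[2^{R_{M,t}}\big]\le2e.
\]
\end{lemma}
\begin{proof}
Let $\mathcal{P}$ be the class from which the redraw samples. For $P\in\mathcal{P}$, let $A(P)$ be the set of jobs that are on $M$ with countdown $1$. Later redraws at tick $t$ do not change this set. So it suffices to prove that
\begin{equation}
\label{eq:key}
    \sum_{P\in\mathcal{P}}2^{|A(P)|}\pi(P)\le2e\sum_{P\in\mathcal{P}}\pi(P).
\end{equation}

For $P\in\mathcal{P}$ and $B\subseteq A(P)$, define $P_B$ as follows. Increase $\omega_M$ by one. Keep the countdown of each job in $B$ at $1$, and increase the countdown of every other job on $M$ by one. Keep all the data that define the class $\mathcal{P}$.

We claim that $P_B$ is a plan, and hence a member of $\mathcal{P}$. No atom gets shorter. For a job on $M$, the current atom keeps its ticks and gains one more: at its beginning if the job is in $B$, and at its end otherwise. Every other job keeps its start time, its end time, or the ticks of its current atom. In all cases the new interval $[s_J,e_J]$ contains the old one, so~\eqref{eq:valid} still holds.

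The map $(P,B)\mapsto P_B$ is injective. Indeed, $B$ is the set of jobs on $M$ with countdown $1$ in $P_B$, and we recover $P$ by decrementing $\omega_M$ and the other countdowns on $M$.

Finally, passing from $P$ to $P_B$ increases $\|J\|_\omega$ by $\ell_{J,M}$. By~\eqref{eq:pi},
\[
    \frac{\pi(P)}{\pi(P_B)}\le2\prod_J\Big(1+\frac{g\,\ell_{J,M}}{W}\Big)\le2\exp\Big(\frac1T\sum_J\ell_{J,M}\Big)\le2e.
\]
Summing $\pi(P)\le2e\,\pi(P_B)$ over all pairs $(P,B)$ gives~\eqref{eq:key}.
\end{proof}

\thmHidden*
\begin{proof}
We analyze the process above and then explain how to implement it.

Fix a machine and an interval of $k\ge g$ ticks. By Lemma~\ref{lem:key} and Markov's inequality, the machine records more than $4k$ atoms in the interval with probability at most $(2e)^k/2^{4k}\le2^{-g}\le N^{-8}$. There are at most $N(3W)^2\le9g^2N^3$ choices of machine and interval. So with probability at least $1-1/N$, none of these events occurs. Assume that this is the case.

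Consider an operation of a job that is slow for neither vector. Suppose that its first atom is recorded at tick $a$ and its last atom at tick $a'-1$. By Lemma~\ref{lem:order}, $a'-a\ge g$. Give the operation the window
\[
    \big[\lfloor8a/g\rfloor,\ \lfloor8a'/g\rfloor\big).
\]
This window has length at least $8$ and lies in $[-8T,16T)$. The windows of a job are disjoint and appear in the correct order.

Suppose that an interval $[i,j)$ with integer endpoints contains $q\ge1$ windows of one machine. Then $j-i\ge8$, and the corresponding $qg$ atoms are recorded during the ticks in $[ig/8,(j+1)g/8)$. Therefore $qg\le4(j-i+1)g/8$, which implies $q\le j-i$. Applying Lemma~\ref{lem:horn} to each machine gives an integral schedule of length at most $24T$.

To implement the process, condition every sample on all slowdowns being at most $g$. The original process visits at most $3WN+1$ plans, each with distribution $\pi$. It therefore sees a slowdown above $g$ with probability at most $(3WN+1)N2^{-g}\le1/(2N)$, and the two processes can be coupled to agree otherwise.

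Each capped sample takes polynomial time. For a redraw, fix one of the $g$ values of $\omega_M$. The constraints~\eqref{eq:valid} act on each job separately, and all plans in the class with this value have the same probability. We can thus compute the total weight of each value, choose a value, and choose the countdowns independently. Using polynomially many random bits adds an error of at most $1/(2N)$. The implementation is then within total variation distance $1/N$ of the original process.
\end{proof}

\section{Finishing the Slow Jobs (Chains, All Jobs)}
\label{sec:slow}

We now prove Theorem~\ref{thm:chains}. Scale the instance so that $C+D=n^2$, round lengths up to integers, and split each operation into unit operations. Rounding adds at most $n$ to each of $C$ and $D$, so it changes $C+D\sqrt{\log n}$ by only a constant factor. For the resulting unit job shop, set
\[
    N=n^4,\qquad K=\big\lceil20\sqrt{\ln N}\big\rceil,\qquad H=e^{K/10},\qquad T=2C+8KD.
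\]
Each machine has load at most $T/2$, and each job has length at most $T/(8K)$. We have $T\le N$, and there are at most $2n^3\le N/K$ operations. Note that $H$ grows faster than every power of $\log N$.

\paragraph{The Basic Idea.}
Repeating Theorem~\ref{thm:hidden} on the leftover jobs would cost $\Theta(T)$ per repetition, and a constant number of repetitions need not suffice. Instead we use shattering, as in the algorithmic local lemma of Beck~\cite{Beck} and Alon~\cite{Alon}. The slow jobs form groups so small that Theorem~\ref{thm:hidden} is likely to schedule an entire group. Different groups can still share machines, but only through a very small amount of work.

\subsection{The Structure of the Slow Jobs}

Call a job $J$ \defn{heavy} on $M$ if $\ell_{J,M}\ge T/H$, and \defn{light} on $M$ otherwise. We apply the same terms to the operations of $J$ on $M$. Let $G$ be the graph in which two jobs are adjacent if they are heavy on a common machine. A job is heavy on at most $H/(8K)$ machines, and a machine has at most $H/2$ heavy jobs. So every closed neighborhood in $G$ has size at most $H^2$.

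Let $S$ be the set of jobs that are slow for a random slowdown vector $\omega$.

\begin{lemma}[Small Components]
\label{lem:components}
With probability $1-O(1/N)$, every connected component of $G[S]$ has at most $KH^2$ jobs.
\end{lemma}
\begin{proof}
Split $\|J\|_\omega$ into a heavy part and a light part, according to whether $J$ is heavy or light on each machine. The coefficients in each part sum to at most $T/16$. By~\eqref{eq:tail} with $w=T/H$, the light part reaches $T/2$ with probability at most $e^{-H/8}\le N^{-2}$. We may thus assume that it does not reach $T/2$ for any job. Then every slow job is \emph{bad}, meaning that its heavy part is at least $T/2$.

By~\eqref{eq:tail} with $w=T/(8K)$, each job is bad with probability at most $e^{-K}$. These events are mutually independent for pairwise nonadjacent jobs, because they depend on disjoint sets of machines.

A connected set of more than $KH^2$ jobs contains $K$ pairwise nonadjacent jobs that are connected in $G^2$. To find them, start with any job of the set, and repeatedly add one at distance exactly $2$ from the set chosen so far. The graph $G^2$ has degree at most $H^4$, so it has at most $N(eH^4)^K$ connected sets of size $K$. The probability that one of them consists of pairwise nonadjacent bad jobs is at most
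\[
    N(eH^4)^Ke^{-K^2}=Ne^{K-3K^2/5}\le1/N.\qedhere
\]
\end{proof}

\begin{lemma}[Small Light Load]
\label{lem:light}
With probability $1-O(1/N)$, the jobs of $S$ have at most $T/\sqrt H$ light operations on each machine.
\end{lemma}
\begin{proof}
Let $Y_{M'}=(\omega_{M'}-4K)^+$. A job has length at most $T/(8K)$, so every slow job $J$ satisfies $\sum_{M'}\ell_{J,M'}Y_{M'}\ge T/2$. Hence the number of light operations of $S$ on a fixed machine $M$ is at most $\sum_{M'}c_{M'}Y_{M'}$, where
\[
    c_{M'}=\frac2T\sum_{J\text{ light on }M}\ell_{J,M}\,\ell_{J,M'}.
\]
The load of $M'$ is at most $T/2$, so $c_{M'}\le T/H$. The load of $M$ is at most $T/2$ and each job has length at most $T/8$, so $\sum_{M'}c_{M'}\le T/8$. By~\eqref{eq:excess}, the sum reaches $T/\sqrt H$ with probability at most
\[
    \exp\big((2^{-4K}H-\sqrt H)/2\big)\le N^{-2}.
\]
A union bound over the machines completes the proof.
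\end{proof}

\subsection{Overlaying the Components}

\begin{lemma}
\label{lem:overlay}
Suppose that a set $S$ of jobs satisfies the conclusions of Lemmas~\ref{lem:components} and~\ref{lem:light}. Then, in polynomial time and with probability $1-O(1/N)$, we can find a preemptive schedule for $S$ of length at most $50T$.
\end{lemma}
\begin{proof}
Replace each light operation by $K$ consecutive unit \defn{copies} on the same machine. Each copy stands for a $1/K$ fraction of the operation. In this stretched instance, the congestion is at most $T/2+KT/\sqrt H\le T$. Each job has length at most $T/8$, of which at most $\max\{T/(8K),KT/H\}=T/(8K)$ is on any one machine. By~\eqref{eq:tail}, a stretched job is slow for a fresh random slowdown vector with probability at most $e^{-2K}$.

Apply Theorem~\ref{thm:hidden} separately to the stretched jobs of each component of $G[S]$. A component has at most $KH^2\le e^K$ jobs, so all of them are scheduled with probability at least $1-2e^{-K}-4/N\ge1/2$. After $\lceil2\log N\rceil$ attempts per component, with probability at least $1-1/N$, every component has an integral schedule of length at most $24T$.

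Now delay each of these schedules by an independent uniform element of $\{0,\ldots,T-1\}$, and superimpose them. Fix a machine $M$ and a step. The jobs of $S$ that are heavy on $M$ lie in a single component, so at most one heavy operation uses $M$ in this step. Each component independently contributes at most one copy, and the expected number of copies is at most $K/\sqrt H\le e^{-K/30}$. A union bound over sets of $K$ components shows that there are $K$ or more copies with probability at most
\[
    (e^{-K/30})^K\le N^{-13}.
\]
There are at most $N$ machines and $25T$ steps, so with probability at least $1-1/N$ this never happens.

In each step, every machine now has at most $2$ units of actual work, and every job has at most one operation or copy. We can therefore execute each step in $2$ units of time.
\end{proof}

\thmChains*
\begin{proof}
Apply Theorem~\ref{thm:hidden} to the whole instance. With probability $1-O(1/N)$, it produces a schedule, and the slow sets of $\omega$ and of $\omega'$ each satisfy the conclusions of Lemmas~\ref{lem:components} and~\ref{lem:light}. This uses only a union bound, so the dependence between the two vectors is irrelevant. Schedule the two slow sets one after the other by Lemma~\ref{lem:overlay}, omitting any job that has already run. The total length is at most $124T=O(C+D\sqrt{\log n})$.
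\end{proof}

\section{Pipelining (Forests, Preemptive)}
\label{sec:pipeline}

We next reduce forests to job shops. The reduction uses the following relaxation of the chain decomposition of Kumar et al.~\cite{KMPS}.

\begin{definition}
A \defn{$(k,w)$-layering} of an instance partitions its operations into \defn{pieces} and gives each piece a \defn{layer} in $\{1,\ldots,k\}$, so that:
\begin{enumerate}
    \item each piece is covered by at most $w$ directed paths; and
    \item each arc between different pieces leads to a strictly higher layer.
\end{enumerate}
\end{definition}

\paragraph{Layering a Forest.}
We use a $b$-ary version of the heavy-path decomposition~\cite{ST}, with one extra step to handle the directions of the arcs.

\begin{lemma}
\label{lem:layering}
For $2\le b\le n$, every forest instance has an $(O(\log_bn),3b)$-layering, which can be found in polynomial time.
\end{lemma}
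\begin{proof}
Root each tree arbitrarily, ignoring directions. Give a vertex \emph{rank} $j$ if its subtree has size in $[b^j,b^{j+1})$. A \emph{cluster} is a maximal connected set of vertices of equal rank. In a cluster of rank $j$, the vertices with no child in the cluster have disjoint subtrees of size at least $b^j$, so there are fewer than $b$ of them. Viewed as an unrooted tree, the cluster therefore has at most $b$ leaves.

Give each cluster that contains a root \emph{height} $0$. Give every other cluster the height of its parent cluster, plus one if the arc between them points away from the parent, and minus one otherwise. Every arc between clusters then increases the height by one. Ranks decrease from a parent cluster to its children, so all heights lie in $[-\log_bn,\log_bn]$.

Call a vertex a \emph{source} if no arc enters it from its own cluster. Among the remaining vertices, call one a \emph{sink} if no arc leads from it to its own cluster, and \emph{inner} otherwise. The pieces of a cluster are its individual sources, the connected components of its inner vertices, and its individual sinks. If the cluster has height $h$, we place these in layers $3h$, $3h+1$, and $3h+2$, respectively. An arc inside a cluster never enters a source or leaves a sink, and an arc between two of its inner vertices stays within a piece. So the second condition holds, and after a shift the layers lie in $\{1,\ldots,O(\log_bn)\}$.

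It remains to cover a piece of inner vertices. Its cluster has at most $b$ vertices of degree at least $3$, and deleting them leaves at most $2b$ undirected paths. The piece meets each of these paths in a subpath, possibly empty. Every vertex of this subpath has exactly one incoming and one outgoing arc in the cluster, so the subpath is directed. Together with the vertices of degree at least $3$, this gives a cover by at most $3b$ directed paths.
\end{proof}

\paragraph{Running the Pipeline.}
If we ran the $k$ layers one after another, we would pay the dilation term of Theorem~\ref{thm:chains} $k$ times. Overlapping the layers lets us pay it only once.

\begin{lemma}
\label{lem:pipeline}
Given a $(k,w)$-layering with $k=O(n)$, we can find a preemptive schedule of makespan $O(kC+wD\sqrt{\log n})$ in expected polynomial time.
\end{lemma}
\begin{proof}
Ignore the machines and start each operation as soon as its predecessors have ended. This places every operation in a subinterval of $[0,D)$. Divide $[0,D)$ into $k$ \emph{phases} of equal length, and cut the operations into \emph{fragments} at the phase boundaries.

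For each piece and each phase, list the fragments of that piece in that phase in topological order, and regard the list as one job. The operations on a directed path occupy disjoint intervals, so this job has length at most $wD/k$. If the piece is in layer $i$ and the phase is $j$, assign the job to \emph{round} $i+j$.

A round contains at most one fragment of each operation. It is thus a job shop with at most $n$ operations, congestion at most $C$, and dilation at most $wD/k$. Schedule rounds $2,\ldots,2k$ consecutively using Theorem~\ref{thm:chains}. The total length is
\[
    2k\cdot O\Big(C+\frac{wD}{k}\sqrt{\log n}\Big)=O\big(kC+wD\sqrt{\log n}\big).
\]

To check precedence, take an arc $u\to v$, a fragment of $u$, and a fragment of $v$. Neither the layer nor the phase decreases from the first fragment to the second. If either one increases, then the second fragment is in a later round. Otherwise the fragments have the same piece and phase, so they appear in the correct order within one job.
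\end{proof}

\thmPreemptive*
\begin{proof}
Combine Lemmas~\ref{lem:layering} and~\ref{lem:pipeline}. For the last claim, take $b=\lceil\log^{1/5}n\rceil$. Then both $\log_bn$ and $b\sqrt{\log n}$ are $O(\lambda)$.
\end{proof}

\section{Removing Preemption (Forests, Non-Preemptive)}
\label{sec:nonpreemptive}

To remove preemption, we assign operations to aligned time slots and then give each slot its own period of time. This is the flattening technique of Shmoys, Stein, and Wein~\cite{SSW}, with the wide length classes of Goldberg et al.~\cite{GPSS}.

A slot may be $b$ times longer than the operations in it. Rounding lengths up to the slot length would multiply the congestion by $b$, which we cannot afford. Instead, we pad the operations in a way that increases only the dilation, and we pack several operations into each slot.

\thmMain*
\begin{proof}
Raise every length below $(C+D)/n$ to that value. This changes $C+D$ by at most a factor of $3$, and it makes the length ratio at most $\min\{\rho,n\}$. Let $p_{\min}$ be the smallest length, let $b=\lceil\log^{1/5}n\rceil$, and let $u_i=b^ip_{\min}$. An operation is in \defn{class} $i\ge1$ if its length lies in $[u_{i-1},u_i)$. There are $O(\kappa)$ nonempty classes. The \defn{slots} of class $i$ are the intervals $[ju_i,(j+1)u_i)$ for integers $j\ge0$.

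\paragraph{Step 1: Pad and Schedule.}
After each operation $v$, insert a chain of $2b$ dummy operations of length $p_v$, each on its own new machine. The arcs that left $v$ now leave the last dummy. The result is a forest instance with $(2b+1)n$ operations, congestion $C$, and dilation $(2b+1)D$. Theorem~\ref{thm:preemptive} gives it a preemptive schedule of makespan
\[
    \tau=O\big(\lambda C+b^2D\sqrt{\log n}\big)=O\big(\lambda C+D\log^{9/10}n\big)=O(\lambda(C+D)).
\]
Let $a_v$ and $f_v$ be the times at which $v$ starts and ends in this schedule.

\paragraph{Step 2: Assign Operations to Slots.}
Fix an original machine and a class $i$. The preemptive schedule fractionally assigns the class-$i$ operations of this machine to the slots of class $i$, with at most $u_i$ work per slot. The number of slots involved is polynomial in $n$. By Lemma~\ref{lem:lst}, we can assign each operation to one slot in which it received some processing, so that each slot gets at most $2u_i$ work.

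Move every operation from its assigned slot to the next slot of its class, and call the new slot $I_v$. Since $u_i\le bp_v$, we have
\[
    I_v\subseteq[a_v,\ f_v+2u_i)\subseteq[a_v,\ f_v+2bp_v).
\]
The last dummy of $v$ ends no earlier than $f_v+2bp_v$. Hence $I_v\subseteq[0,\tau)$, and for every original arc $v\to v'$, the slot $I_v$ lies entirely before $I_{v'}$.

\paragraph{Step 3: Flatten.}
Sort the nonempty slots of all classes by left endpoint, breaking ties arbitrarily. In this order, give each slot $I$ a period of length $2|I|$. During that period, each machine runs its operations from $I$ one after another without interruption. By Step~2, the operations fit and all precedence constraints hold. The slots of one class are disjoint subintervals of $[0,\tau)$, so their periods have total length at most $2\tau$. The makespan is therefore $O(\kappa\tau)$.
\end{proof}

\corUnrelated*
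\begin{proof}
Kumar et al.~\cite{KMPS} give a polynomial-time algorithm that assigns the operations to machines so that $C+D$ is at most a constant times the optimal makespan on unrelated machines. Apply Theorem~\ref{thm:main} to this assignment.
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

We start from a job shop that uses the frequency idea of Feige and Scheideler~\cite{FS}, in the style of Mastrolilli and Svensson~\cite{MS}. We then compose it with itself along a tree. When there is only one frequency, this recovers the $\Omega(\lambda)$ bound of Kumar et al.~\cite{KMPS}.

The reason that the two gaps multiply is that the job shop has exponentially many \emph{operations} but only polynomially many \emph{jobs}. The branching factor of the tree depends only on the number of jobs.

\paragraph{The Gadget.}
Fix integers $h\ge2$ and $1\le d\le h$, and let $r=4h$ and $U=r^{d+1}$. The \defn{gadget} has machines $M_1,\ldots,M_d$, and it has $h$ jobs of each type $i\in\{1,\ldots,d\}$. A job of type $i$ repeats the following sequence $r^i$ times:
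\begin{itemize}
    \item one \defn{probe} of length $1$ on each of $M_1,\ldots,M_{i-1}$; then
    \item one \defn{main operation} of length $U/r^i$ on $M_i$.
\end{itemize}
A job has main operations of total length $U$, and at most $dr^d\le U$ probes. A machine has main operations of total length $hU$, and at most $dhr^d\le hU$ probes. So each job has length at most $2U$, and each machine has load at most $2hU$.

\begin{lemma}
\label{lem:gadget}
Every non-preemptive schedule of the gadget has length at least $dhU/2$. If $d=1$, the same holds for preemptive schedules.
\end{lemma}
\begin{proof}
Let $B_i$ be the set of times at which $M_i$ runs a main operation. It has measure $hU$, which settles the case $d=1$.

Let $i<j$, and consider the interval occupied by one main operation on $M_i$. A job of type $j$ must probe $M_i$ between any two of its main operations, and it cannot do so during this interval. So at most one of its main operations overlaps the interval. There are $hr^i$ such intervals and $h$ jobs of type $j$, and hence
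\[
    |B_i\cap B_j|\le hr^i\cdot h\cdot\frac U{r^j}.
\]
Summing over $j>i$ gives at most $h^2U/(r-1)\le hU/2$. The $d$ sets $B_i\setminus\bigcup_{j>i}B_j$ are disjoint, and each has measure at least $hU/2$.
\end{proof}

\thmLower*
\begin{proof}
Begin with a root operation on its own machine, whose length is that of the shortest gadget operation. To \emph{attach} a gadget to an operation $v$, create a copy of the gadget on new machines, and add an arc from $v$ to the first operation of each of its jobs. Attach a level-$1$ gadget to the root. For $j=1,\ldots,h-1$, attach a level-$(j+1)$ gadget to the last operation of every job of every level-$j$ gadget.

The result is an out-tree with $C\le2hU$ and $D\le2hU+U$, so $C+D\le5hU$. It has at most $2(dh)^{h-1}$ gadgets, each with at most $d^2hr^d$ operations. The total number of operations is thus at most
\[
    1+2h^{2h+1}(4h)^h\le(4h)^{3h}.
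\]
The length ratio is $1$ if $d=1$, and is $(4h)^d$ otherwise.

Consider any non-preemptive schedule, or any preemptive schedule if $d=1$. If a gadget is attached to $v$, then by Lemma~\ref{lem:gadget} one of its jobs ends at least $dhU/2$ after $v$ ends. Following such jobs down through all $h$ levels shows that the makespan is at least
\[
    \frac{dh^2U}{2}\ge\frac{dh}{10}\,(C+D).
\]

Finally, let $h$ be the largest integer with $(4h)^{3h}\le n$, and let $d=\max\{1,\min\{h,\lfloor\log_{4h}\rho\rfloor\}\}$. The instance then has at most $n$ operations and length ratio at most $\rho$. We have $h=\Theta(\lambda)$ and $\log(4h)=\Theta(\log\log n)$, so $d=\Theta(\kappa)$. The makespan is therefore $\Omega(\kappa\lambda(C+D))$.
\end{proof}

\end{document}
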